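\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\jj}{\mathfrak j}
\newcommand{\hh}{\mathfrak h}
\newcommand{\nn}{\mathfrak n}
\newcommand{\OO}{\mathcal O}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On simple Filippov superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
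We solve the existence problem for simple finite-dimensional $n$-Lie superalgebras with non-zero odd part, for all $n\geq 3$ and over every field of characteristic $p\neq 2$. Such superalgebras exist if and only if $0<p\leq n$. The non-existence proof uses no classification of Lie algebras or superalgebras, and it also covers linearly compact superalgebras. In characteristic zero it gives an a priori proof of a theorem that Cantarini and Kac obtained by classification. For $3\leq p\leq n$ we construct infinitely many simple examples on divided power algebras, using a determinant in which every odd coordinate is repeated $p-1$ times. We also prove that commutative $n$-ary Leibniz algebras are locally nilpotent when $p=0$ or $p>n$.
\end{abstract}

\maketitle

\section{Introduction}

Filippov introduced $n$-Lie algebras in \cite{fil}, and their graded version goes back to Daletskii and Kushnirevich \cite{dk}. Let $\F$ be a field of characteristic $p\neq 2$, where $p=0$ is allowed. An \emph{$n$-Lie superalgebra}, or \emph{Filippov superalgebra}, is a superspace $V=V_\ev\oplus V_\od$ with an even super-anticommutative $n$-linear bracket such that, for homogeneous $a_1,\dots,a_{n-1}$, the operator $D=D(a_1,\dots,a_{n-1})\colon v\mapsto[a_1,\dots,a_{n-1},v]$ is a derivation:
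\begin{equation}\label{fi}
D[b_1,\dots,b_n]=\sum_{i=1}^n(-1)^{|D|(|b_1|+\dots+|b_{i-1}|)}[b_1,\dots,Db_i,\dots,b_n].
\end{equation}
Equivalently, the Grassmann envelope $(V\otimes\Lambda)_\ev$ is an $n$-Lie algebra, where $\Lambda$ is the Grassmann algebra on countably many generators. An ideal is a graded subspace stable under all these operators. We call $V$ simple if its bracket is non-zero and its only ideals are $0$ and $V$.

Simple Lie superalgebras, the case $n=2$, are plentiful. For $n\geq3$ the basic question is whether there is any simple $n$-Lie superalgebra that is not just an $n$-Lie algebra. Over an algebraically closed field of characteristic zero, Ling \cite{ling} showed that the only simple finite-dimensional $n$-Lie algebra is the vector product algebra. Pozhidaev proved that finite-dimensional commutative $n$-ary Leibniz algebras, which include the purely odd superalgebras, are solvable \cite{po03}. He and his coauthors also excluded several possible Lie superalgebras of inner derivations, see for example \cite{bp}. Cantarini and Kac \cite[Theorem 0.1]{ck} then settled the question in characteristic zero: a simple linearly compact $n$-Lie superalgebra has zero odd part. Their proof rests on the classification of simple linearly compact Lie superalgebras and of their gradings, and they point out that they have no a priori proof of this statement.

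In prime characteristic, many simple finite-dimensional $n$-Lie algebras are known \cite{po99,dz}, and Pozhidaev constructed simple finite-dimensional Filippov superalgebras in characteristic two \cite{po15}. To our knowledge the question has remained open in every odd characteristic. The method of \cite{ck} is not available there, because the simple modular Lie superalgebras have not been classified. We give a complete answer.

\begin{theorem}\label{main}
Let $n\geq 3$ and let $\F$ be a field of characteristic $p\neq2$.
\begin{enumerate}
\item If $p=0$ or $p>n$, then every simple finite-dimensional, or simple linearly compact, $n$-Lie superalgebra over $\F$ has zero odd part.
\item If $3\leq p\leq n$, then there are infinitely many non-isomorphic simple finite-dimensional $n$-Lie superalgebras over $\F$ with non-zero odd part. For $p<n$ they can be chosen with non-zero even part as well.
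\end{enumerate}
\end{theorem}

Our plan has parallels with the classification of simple transposed Poisson algebras by Fern\'andez Ouaridi \cite{fo}. In that paper, identities between multiplication operators force each operator of the commutative product of a simple algebra to have a single eigenvalue. The product is then composed with a linear functional, and the resulting scalar form restricts the structure. The algebras that survive live on the divided power algebra $\OO(1;m)$. We study the operators $D(a_1,\dots,a_{n-1})$ with a positive even number of odd arguments. We show that they are nilpotent when $p=0$ or $p>n$. Composing the bracket with suitable functionals then produces a proper ideal containing $V_\od$. The examples for $p\leq n$ are again built on $\OO(1;m)$, and they extend the bracket $fg'-f'g$ that underlies \cite{fo}.

The nilpotency of the operators needs a different argument from that of \cite{fo}. We use the Lie algebra of vector fields that Cantarini and Kac attach to an $n$-ary product. We observe that the product and all its translates are sandwiches in this Lie algebra, so that the theorem of Kostrikin and Zelmanov \cite{kz} applies. This theorem is the only substantial external result that we use.

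Section~\ref{sec2} proves the nilpotency results, in arbitrary dimension. Section~\ref{sec3} deduces the first part of Theorem~\ref{main}, in a stronger form. Section~\ref{sec4} constructs two families of simple superalgebras and proves the second part. Section~\ref{sec5} collects some consequences and the questions that remain open.

\section{Nilpotent multiplication operators}\label{sec2}

No restriction on the dimension is made in this section. An element $c$ of a Lie algebra $L$ is a \emph{sandwich} if $(\ad c)^2=0$ and $(\ad c)(\ad y)(\ad c)=0$ for all $y\in L$. The Kostrikin--Zelmanov theorem \cite{kz} states that a Lie algebra generated by finitely many sandwiches is nilpotent. We need the following standard consequence.

\begin{lemma}\label{kz}
If $c_1,\dots,c_t$ are sandwiches of a Lie algebra $L$, then $\ad c_1,\dots,\ad c_t$ generate a nilpotent associative algebra.
\end{lemma}
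\begin{proof}
Let $M=\prod_{y\in L}L$ be a direct power of the adjoint module, and regard it as an abelian ideal of $L\ltimes M$. Every element of $M$ is a sandwich of $L\ltimes M$. So is each $c=c_i$, because for $u\in M$ and $z\in L$ we have
$$[c,[u,[c,z]]]=-(\ad c)\big((\ad c)(\ad z)-(\ad z)(\ad c)\big)u=0,$$
and the other conditions hold componentwise. Hence $c_1,\dots,c_t$ and the element $(y)_{y\in L}\in M$ generate a nilpotent Lie algebra. All sufficiently long products of the $\ad c_i$ annihilate this element, and therefore annihilate $L$.
\end{proof}

A \emph{commutative $d$-ary Leibniz algebra} is a vector space $E$ with a symmetric $d$-linear product $\langle a_1,\dots,a_d\rangle$ whose multiplication operators $\langle a_1,\dots,a_{d-1},\cdot\,\rangle$ are derivations. We write $x^j$ for $j$ arguments equal to $x$. In the next two lemmas, $E$ is such an algebra, $d\geq3$, the field $\F$ is infinite, and $p=0$ or $p>d$. Put
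$$\mu(x)=\langle x^d\rangle,\qquad \Phi(x,y)=\langle x^{d-1},\mu(y)\rangle .$$

\begin{lemma}\label{order}
The polynomial map $(x,z)\mapsto\Phi(x,x+z)$ has no terms of degree less than $d-1$ in $z$.
\end{lemma}
\begin{proof}
Write $\Phi(x,x+z)=\sum_{j=0}^d\Phi_j(x,z)$, where $\Phi_j(x,z)=\binom dj\langle x^{d-1},\langle x^{d-j},z^j\rangle\rangle$. Since $\langle x^{d-1},\cdot\,\rangle$ is a derivation,
$$\Phi(x,y)=d\,\langle y^{d-1},\langle x^{d-1},y\rangle\rangle .$$
The right-hand side is the coefficient of $t$ in $\Phi(y,x+ty)$. For $y=x+z$ we have
$$\Phi(y,x+ty)=\Phi(y,(1+t)y-z)=\sum_j(-1)^j(1+t)^{d-j}\Phi_j(y,z).$$
Therefore
$$\sum_j\Phi_j(x,z)=\sum_j(-1)^j(d-j)\Phi_j(x+z,z).$$
Suppose that $r\leq d-2$ is the least index with $\Phi_r\neq0$. Comparing the terms of degree $r$ in $z$ gives $(-1)^r(d-r)=1$ in $\F$. If $r$ is even, this says that $d-r-1=0$ in $\F$, although $1\leq d-r-1<d$. If $r$ is odd, it says that $d-r+1=0$ in $\F$, although $3\leq d-r+1\leq d$. Both contradict the assumption on $p$.
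\end{proof}

Consider the polynomial maps $E\to E$, that is, the finite sums of diagonal restrictions of multilinear maps. They form a Lie algebra under the bracket of vector fields
$$[f,g](x)=dg_x(f(x))-df_x(g(x)),$$
and translations of the argument are automorphisms of it. Let $L^0=E$ be the space of constant maps. For $1\leq j\leq d$, let $L^j$ be the span of the maps $x\mapsto\langle a_1,\dots,a_{d-j},x^j\rangle$ with $a_i\in E$. Put
$$L=L^0\oplus\dots\oplus L^d,\qquad \mu_a(x)=\mu(x+a)\quad(a\in E).$$
The component of $\mu_a$ of degree $j$ in $x$ is $\binom dj\langle a^{d-j},x^j\rangle$. Since $\F$ is infinite and $d!\neq0$ in $\F$, polarization shows that $L^1,\dots,L^d$ lie in the span of the $\mu_a$. Thus $L$ is spanned by the constants and the $\mu_a$, and it is stable under translations.

In characteristic zero, the construction of $L$ and the vanishing of $[\mu,L^j]$ in the next lemma are due to Cantarini and Kac \cite[Theorem 0.2 and Lemma 3.1]{ck}.

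\begin{lemma}\label{sandwich}
The space $L$ is a Lie algebra, and every $\mu_a$ is a sandwich of $L$.
\end{lemma}
\begin{proof}
We have $[\mu,\mu_a](x)=d\,\big(\Phi(x+a,x)-\Phi(x,x+a)\big)$. By Lemma~\ref{order}, this has no terms of degree less than $d-1$ in $a$. Hence $\mu$ commutes with $x\mapsto\langle a^{d-j},x^j\rangle$ for $j\geq 2$. The same holds for $j=1$, because $\langle a^{d-1},\cdot\,\rangle$ is a derivation. Consequently,
\begin{equation}\label{admu}
[\mu,L^j]=0\quad(j\geq1),\qquad [\mu,L^0]\subseteq L^{d-1}.
\end{equation}
In particular $[\mu,L]\subseteq L$, and by translation $[\mu_a,L]\subseteq L$. Also $[L^0,L]\subseteq L$, so $L$ is a Lie algebra.

For $y\in L$, the operator $\ad y$ lowers degrees by at most one. By \eqref{admu}, the images of $\ad\mu$ and of $(\ad y)(\ad\mu)$ therefore lie in $\bigoplus_{j\geq d-2}L^j$. Since $d\geq3$, this space is annihilated by $\ad\mu$. Thus $\mu$ is a sandwich, and so are its translates.
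\end{proof}

\begin{theorem}\label{commutative}
Let $E$ be a commutative $d$-ary Leibniz algebra, $d\geq3$, over a field of characteristic zero or greater than $d$. Then every operator $\langle a_1,\dots,a_{d-1},\cdot\,\rangle$ is nilpotent, and every finitely generated subalgebra of $E$ is nilpotent.
\end{theorem}
\begin{proof}
After extending scalars, we may assume that $\F$ is infinite. The operator $X=\langle a_1,\dots,a_{d-1},\cdot\,\rangle$ belongs to $L^1$, so it is a linear combination of finitely many $\mu_a$. By Lemmas~\ref{kz} and~\ref{sandwich}, $\ad X$ is nilpotent on $L$. On $L^0=E$ it acts as $-X$, which proves the first claim.

Now let $A\subseteq E$ be a finite-dimensional subspace. The span of $\{\mu_a:a\in A\}$ is finite-dimensional and stable under $\ad A$. It generates a nilpotent Lie algebra $\mathcal N$, and the terms $\mathcal N^k$ of its lower central series are stable under $\ad A$. For $u_1,\dots,u_d\in E$ we have
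$$d!\,\langle u_1,\dots,u_d\rangle=[u_1,[\dots,[u_d,\mu]\dots]].$$
By induction, a monomial in elements of $A$ that involves $k\geq1$ products lies in $\mathcal N^k$. It vanishes when $k$ is large.
\end{proof}

We now return to superalgebras.

\begin{proposition}\label{nilp}
Let $V$ be an $n$-Lie superalgebra and let $a_1,\dots,a_{n-1}\in V$ be homogeneous, with exactly $k$ of them odd. Assume that $k\geq2$ is even, and that $p=0$ or $p>k+1$. Then $D(a_1,\dots,a_{n-1})$ is nilpotent.
\end{proposition}
\begin{proof}
Up to sign, the operator is $D(b_1,\dots,b_l,x_1,\dots,x_k)$ with $b_i$ even and $x_i$ odd. Put $d=k+1$. Every operator $D(b_1,\dots,b_l,v_1,\dots,v_k)$ annihilates all the $b_i$. Hence, by \eqref{fi}, the bracket
$$\langle v_1,\dots,v_d\rangle=[b_1,\dots,b_l,v_1,\dots,v_d]$$
makes $V$ a $d$-Lie superalgebra. Extend this bracket to $V\otimes\Lambda$ by the sign rule, and let
$$E=(V\otimes\Lambda)_\od=(V_\od\otimes\Lambda_\ev)\oplus(V_\ev\otimes\Lambda_\od).$$
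Since $d$ is odd, $E$ is closed under the bracket. The bracket is symmetric on $E$, and its multiplication operators are even, so no signs occur in \eqref{fi}. Thus $E$ is a commutative $d$-ary Leibniz algebra. By Theorem~\ref{commutative}, the operator $\langle x_1,\dots,x_k,\cdot\,\rangle\otimes\mathrm{id}$ is nilpotent on $E$. Hence $\langle x_1,\dots,x_k,\cdot\,\rangle$ is nilpotent on both $V_\od$ and $V_\ev$.
\end{proof}

\section{Simple Filippov superalgebras in characteristic zero or large}\label{sec3}

Let $V$ be an $n$-Lie superalgebra with $n\geq3$. The operators $D(a_1,\dots,a_{n-1})$ span a Lie superalgebra $\g=\g_\ev\oplus\g_\od$ of derivations of $V$. Let $\mathcal D$ be the set of those operators whose arguments are homogeneous and include a positive even number of odd elements. Let $\jj$ be the span of $\mathcal D$. For an even derivation $X$ we have
\begin{equation}\label{comm}
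[X,D(a_1,\dots,a_{n-1})]=\sum_iD(a_1,\dots,Xa_i,\dots,a_{n-1}),
\end{equation}
so $\jj$ is an ideal of $\g_\ev$. For $\lambda\in V^*$ we write $\lambda X$ for $\lambda\circ X$. For $S\subseteq V^*$ we write $S^\perp$ for the common kernel of the elements of $S$.

\subsection{Functionals of finite rank}

\begin{definition}
A functional $\lambda\in V^*$ has \emph{finite rank} if $\dim\lambda\g<\infty$. Equivalently, the form $\lambda([v_1,\dots,v_n])$ factors through a finite-dimensional quotient of the space $V$.
\end{definition}

If $V$ is finite-dimensional, every functional has finite rank. If $V$ is linearly compact, every continuous functional has finite rank, because a continuous multilinear form on $V$ factors through a finite-dimensional quotient. The homogeneous components of a functional of finite rank also have finite rank.

Fix a homogeneous functional $\lambda$ of finite rank, and put
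$$T_{-1}=0,\qquad T_0=\F\lambda,\qquad T_{k+1}=T_k+T_k\g\quad(k\geq0),\qquad T=\bigcup_kT_k .$$
We say that a subalgebra $\nn\subseteq\jj$ is \emph{locally nilpotent on $T$} if every $\nu\in T$ is annihilated by all sufficiently long products of elements of $\nn$.

\begin{lemma}\label{start}
The spaces $T_k$ are finite-dimensional. The subalgebra $\hh=\{X\in\jj:T_1X=0\}$ has finite codimension in $\jj$ and is locally nilpotent on $T$. It contains every element of $\mathcal D$ that has an argument in $T_2^\perp$.
\end{lemma}
\begin{proof}
For homogeneous $Y,Z\in\g$ and $\nu\in V^*$ we have
\begin{equation}\label{swap}
\nu YZ=\pm\,\nu ZY+\nu[Y,Z].
\end{equation}
Hence $\nu Y\g\subseteq\nu\g Y+\nu\g$, so $\nu Y$ has finite rank whenever $\nu$ does. By induction, every $T_k$ is finite-dimensional. Since $T_1\jj\subseteq T_2$, the codimension of $\hh$ is finite.

If $\lambda Z=0$, then \eqref{swap} and induction on $k$ give $T_kZ\subseteq T_k$. Let $X\in\hh$. For every $Y\in\g$ we have $\lambda[Y,X]=0$, so $[Y,X]$ preserves each $T_k$. Another induction using \eqref{swap} gives $T_kX\subseteq T_{k-1}$. Thus $\hh$ is locally nilpotent on $T$.

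Finally, if $\nu\in T_1$ and $a\in T_2^\perp$, then $\nu(\g a)=0$. So $\nu$ vanishes on every bracket that has $a$ as an argument, and the last claim follows.
\end{proof}

The next proposition is a variant of Engel's theorem. For $n$-Lie algebras of finite dimension, compare \cite{kas}.

\begin{proposition}\label{engel}
If every element of $\mathcal D$ is nilpotent, then $\jj$ is locally nilpotent on $T$.
\end{proposition}
\begin{proof}
By Lemma~\ref{start}, there is a subalgebra $\nn$ with $\hh\subseteq\nn\subseteq\jj$ that is maximal among those locally nilpotent on $T$. Suppose that $\nn\neq\jj$.

The space $S=T_2+T_2\nn+T_2\nn\nn+\cdots$ is graded and finite-dimensional, and $\nn$ acts nilpotently on it. Hence $K=S^\perp$ is a graded $\nn$-stable subspace of finite codimension, and $\nn$ acts nilpotently on $V/K$. Choose homogeneous $v_1,\dots,v_r$ forming a basis of $V$ modulo $K$, such that $\nn v_i$ lies in the span of $K$ and of the $v_j$ with $j<i$ and $|v_j|=|v_i|$.

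Since $K\subseteq T_2^\perp$, the elements of $\mathcal D$ with an argument in $K$ lie in $\nn$. So some element $D=D(v_{i_1},\dots,v_{i_{n-1}})$ of $\mathcal D$ is not in $\nn$. Choose it with $i_1+\dots+i_{n-1}$ minimal. By \eqref{comm} and minimality, $[\nn,D]\subseteq\nn$. Thus $\nn+\F D$ is a subalgebra of $\jj$.

Let $\nu\in T$. Choose $N$ and $t$ such that $D^t=0$ and all products of $N$ elements of $\nn$ annihilate $\nu$. Consider a word in $D$ and elements of $\nn$. Suppose first that it has at least $N$ letters from $\nn$. Moving every $D$ to the right turns it into a combination of words that begin with $N$ letters from $\nn$, so it annihilates $\nu$. If instead it has fewer than $N$ letters from $\nn$ and length at least $Nt$, then it contains $D^t$ and is zero. Hence $\nn+\F D$ is locally nilpotent on $T$, contrary to the maximality of $\nn$.
\end{proof}

\subsection{The odd part}

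As usual, a linearly compact superalgebra is called simple if its bracket is non-zero and it has no closed ideals other than $0$ and itself.

\begin{theorem}\label{odd}
Let $V$ be an $n$-Lie superalgebra with $n\geq 3$ and $V_\od\neq0$. Assume either that $V$ is simple and has a non-zero functional of finite rank, or that $V$ is a simple linearly compact superalgebra. Then $p>0$, and some element of $\mathcal D$ with at least $p-1$ odd arguments is not nilpotent. In particular, $p\leq n$.
\end{theorem}
\begin{proof}
By Proposition~\ref{nilp}, it suffices to show that some element of $\mathcal D$ is not nilpotent. Suppose that all of them are. Fix a non-zero homogeneous functional $\lambda$ of finite rank. In the linearly compact case take $\lambda$ continuous, so that all elements of $T$ are continuous. In both cases, a non-zero element of $T$ cannot vanish on a non-zero ideal. By Proposition~\ref{engel}, every non-zero $\jj$-stable subspace of $T$ contains a non-zero element annihilated by $\jj$.

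The space $T^\perp$ is an ideal on which $\lambda$ vanishes, so $T^\perp=0$. As $V_\od\neq0$, the odd part of $T$ is non-zero. It is $\jj$-stable, so there is a functional $\nu\in T$ with
$$\nu\neq0,\qquad \nu(V_\ev)=0,\qquad \nu\jj=0 .$$
A bracket with an even number of odd arguments lies in $V_\ev$. A bracket with an odd number, at least three, of odd arguments lies in $\jj V$. Hence
\begin{equation}\label{nu}
\nu \text{ vanishes on every bracket with at least two odd arguments.}
\end{equation}

Since $[V,\dots,V]$ is a non-zero ideal, $\nu([x,b_1,\dots,b_{n-1}])\neq0$ for some odd $x$ and even $b_1,\dots,b_{n-1}$. The operator $D(x,b_1,\dots,b_{n-2})$ is odd, so $\nu\g_\od\neq0$. The space $\nu\g_\od$ is $\jj$-stable, because $\nu YX=\nu[Y,X]$ for $Y\in\g_\od$ and $X\in\jj$. Thus there is $Y\in\g_\od$ such that $\rho=\nu Y$ satisfies
$$\rho\neq0,\qquad \rho(V_\od)=0,\qquad\rho\jj=0 .$$

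Let $N$ be the span of the brackets with a positive even number of odd arguments. We claim that $\rho(N)=0$. If such a bracket also has an even argument, it lies in $\jj V$ and is annihilated by $\rho$. Otherwise it is $[y_1,\dots,y_n]$ with all $y_i$ odd, and
$$\rho([y_1,\dots,y_n])=\sum_i\pm\,\nu([y_1,\dots,Yy_i,\dots,y_n])=0$$
by \eqref{nu}, since each term has $n-1\geq2$ odd arguments. This proves the claim.

The space $I=N\oplus V_\od$ contains every bracket with an odd argument. It is also stable under the operators $D(b_1,\dots,b_{n-1})$ with all $b_i$ even, because they are even derivations. Hence $I$ is a non-zero ideal. But $\rho(I)=0$, which is a contradiction.
\end{proof}

This proves the first part of Theorem~\ref{main}.

\section{Two families in small characteristic}\label{sec4}

In this section $p>2$. Theorem~\ref{odd} shows that an example must have non-zero brackets with at least $p-1$ odd arguments. We obtain such brackets from a volume form in which an odd direction counts $p-1$ times. A related principle, by which a Jordan block of size $p-1$ becomes an odd line, is used in \cite{kan} to construct Lie superalgebras.

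\subsection{A determinant with repeated odd rows}

Let $U$ be a superspace of dimension $(r|s)$ with a fixed homogeneous basis, and put
$$N=r+s(p-1).$$
For a supercommutative algebra $R$, let $U(R)=(U\otimes R)_\ev$. An element of $U(R)$ has $r$ even coordinates, with values in $R_\ev$, and $s$ odd coordinates, with values in $R_\od$. For a list $\ell_1,\dots,\ell_k$ of coordinate functions, define the alternating form
$$\det(\ell_1,\dots,\ell_k)(u_1,\dots,u_k)=\sum_{\sigma\in S_k}\sgn(\sigma)\,\ell_1(u_{\sigma(1)})\cdots\ell_k(u_{\sigma(k)}).$$
Interchanging two adjacent members of the list changes the sign, unless both are odd. So the form vanishes if an even coordinate is repeated. If an odd coordinate occurs $t$ times, the summands fall into groups of $t!$ equal terms, so the form vanishes when $t\geq p$.

The \emph{standard list} contains each even coordinate once and each odd coordinate $p-1$ times. We denote its determinant by $\Omega$. This is an alternating $N$-linear form on $U(R)$ with values in $R_\ev$. Any list of length $N+1$ has zero determinant, and so does any list of length $N$ that is not a rearrangement of the standard one.

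\begin{lemma}\label{omega}
The form $\Omega$ has the following properties.
\begin{enumerate}
\item For $u_1,\dots,u_{N+1}\in U(R)$ we have $\sum_i(-1)^i\,\Omega(u_1,\dots,\widehat{u_i},\dots,u_{N+1})\,u_i=0$.
\item For an even matrix $X$ over $R$ we have $\sum_i\Omega(u_1,\dots,Xu_i,\dots,u_N)=\str(X)\,\Omega(u_1,\dots,u_N)$.
\item The super-anticommutative form on $U$ that corresponds to $\Omega$ is non-zero on a list of basis vectors exactly when each even basis vector occurs once and each odd one occurs $p-1$ times. A change of homogeneous basis multiplies $\Omega$ by a non-zero scalar.
\end{enumerate}
\end{lemma}
\begin{proof}
Each coordinate of the sum in i) is, up to sign, the expansion of the determinant of a list of length $N+1$, so it is zero.

The sum in ii) is obtained by replacing, one at a time, each member $\ell$ of the standard list by $\ell\circ X$. The off-diagonal entries of $X$ produce non-standard lists, which contribute nothing. A diagonal entry is counted once for an even coordinate and $p-1\equiv-1$ times for an odd coordinate. This gives the supertrace.

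In iii), the value on a list with the stated multiplicities is $\pm((p-1)!)^s\neq0$, and the value on any other list is zero. Finally, expand the determinant for a new basis in the old coordinates. Only rearrangements of the standard list contribute, so it is a multiple of $\Omega$, and it is non-zero by the first statement of iii).
\end{proof}

\subsection{The family $\SW(r|s;m)$}

For $m\geq1$, the divided power algebra $\OO=\OO(1;m)$ has a basis $x^{(i)}$, $0\leq i<p^m$, with $x^{(i)}x^{(j)}=\binom{i+j}{i}x^{(i+j)}$. Its derivation $\partial\colon f\mapsto f'$ sends $x^{(i)}$ to $x^{(i-1)}$. We write $x=x^{(1)}$. The image $\OO'$ of $\partial$ is spanned by the $x^{(i)}$ with $i\leq p^m-2$, and
\begin{equation}\label{top}
1,\,x\in\OO',\qquad x\cdot x^{(p^m-2)}=-x^{(p^m-1)} .
\end{equation}

\begin{definition}
Let $n=N+1$. We denote by $\SW(r|s;m)$ the superspace $U\otimes\OO$ with the bracket that is given on its Grassmann envelope $U(\OO\otimes\Lambda)$ by
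\begin{equation}\label{sw}
[f_1,\dots,f_n]=\sum_{i=1}^n(-1)^{n-i}\,\Omega(f_1,\dots,\widehat{f_i},\dots,f_n)\,f_i' .
\end{equation}
\end{definition}

For $(r|s)=(1|0)$ this is the Zassenhaus algebra, with bracket $fg'-f'g$. For $s=0$ it is the divided power version of the $n$-Lie algebra $SW^n$ of \cite{ck}.

\begin{proposition}\label{swlie}
The superalgebra $\SW(r|s;m)$ is an $n$-Lie superalgebra.
\end{proposition}
\begin{proof}
We work in the Grassmann envelope, with $R=\OO\otimes\Lambda$, and abbreviate $[f_1,\dots,f_n]$ to $[f]$. Let $X$ be an even matrix over $R$ and let $h\in R_\ev$. We have $(Xf_i)'=Xf_i'+X'f_i$, and the terms containing $X'$ cancel by Lemma~\ref{omega}~i). Together with Lemma~\ref{omega}~ii), this gives
\begin{equation}\label{matrix}
\sum_j[f_1,\dots,Xf_j,\dots,f_n]=X[f]+\str(X)[f].
\end{equation}
The Leibniz rule gives
$$\sum_j[f_1,\dots,hf_j',\dots,f_n]=h[f]'+h'[f].$$
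Hence $h\partial+X$ is a derivation whenever $\str(X)=-h'$.

By \eqref{sw}, we have $D(g_1,\dots,g_N)=h\partial+X$, where
\begin{equation}\label{inner}
h=\Omega(g_1,\dots,g_N),\qquad Xu=-\sum_{i=1}^N\Omega(g_1,\dots,g_{i-1},u,g_{i+1},\dots,g_N)\,g_i' .
\end{equation}
An operator of the form $u\mapsto\ell(u)v$, with $\ell$ an even linear form and $v\in U(R)$, has supertrace $\ell(v)$. Therefore $\str(X)=-\sum_i\Omega(g_1,\dots,g_i',\dots,g_N)=-h'$, as required.
\end{proof}

\begin{theorem}\label{swsimple}
Let $m\geq1$.
\begin{enumerate}
\item If $r+s\geq2$, then $\SW(r|s;m)$ is simple. Its dimension is $(rp^m|sp^m)$.
\item The subspace $U\otimes\OO'$ of $\SW(0|1;m)$ is a simple $p$-Lie superalgebra of dimension $(0|p^m-1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
i) Let $w$ be a basis vector of $U$. By Lemma~\ref{omega}~iii), there are basis vectors $w_2,\dots,w_N$ such that $\Omega(\,\cdot\,,w_2,\dots,w_N)$ is a non-zero multiple of the coordinate function of $w$. By \eqref{inner}, the operator $D(w,w_2,\dots,w_N)$ is a non-zero multiple of $\partial$. For a basis vector $u\neq w$ and $h\in\OO$, the operator $D(u\otimes h,w_2,\dots,w_N)$ is a non-zero multiple of $h'E_{uw}$. Here $E_{uw}$ sends $w$ to $u$ and annihilates the other basis vectors.

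A non-zero ideal $I$ is stable under $\partial$, so it contains a non-zero element of $U\otimes1$. Since $r+s\geq2$, the operators $h'E_{uw}$ show that $I$ contains $U\otimes 1$, and then that it contains $U\otimes\OO'$. Applying $x^{(p^m-2)}E_{uw}$ to $w\otimes x$ and using \eqref{top}, we get $u\otimes x^{(p^m-1)}\in I$ for every basis vector $u$. Hence $I$ is the whole superalgebra.

ii) Here $N=p-1$ and $n=p$. Identify $U\otimes\OO$ with a purely odd copy of $\OO$. On an odd line, a scalar $X$ has supertrace $-X$. So the inner derivations found in the proof of Proposition~\ref{swlie} have the form $h\partial+h'$, and
$$[f_1,\dots,f_p]=c\,(f_1\cdots f_p)'$$
for a non-zero constant $c$. In particular, $\OO'$ is a subalgebra. By \eqref{top}, the products of $p-1$ elements of $\OO'$ span $\OO$. Hence an ideal of $\OO'$ is stable under $f\mapsto(hf)'$ for all $h\in\OO$. Taking $h=1$, we see that a non-zero ideal contains $1$. It then contains $h'$ for all $h\in\OO$, so it equals $\OO'$.
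\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part i) follows from Theorem~\ref{odd}. For part ii), if $n>p$, take the superalgebras $\SW(n-p\,|\,1;m)$ with $m\geq1$. They have arity $n$, and both their even and odd parts are non-zero. If $n=p$, take the superalgebras of Theorem~\ref{swsimple}~ii). In both cases, different values of $m$ give different dimensions.
\end{proof}

\subsection{Vector product superalgebras}

Filippov's vector product algebra \cite{fil} also has a super version. Assume that $s>0$ is even and that $U$ carries a non-degenerate even supersymmetric form $(\cdot,\cdot)$. Put $n=N-1$, and define a bracket on $U$ by
$$([u_1,\dots,u_n],v)=\Omega(u_1,\dots,u_n,v).$$

\begin{proposition}\label{vector}
With this bracket, $U$ is a simple $n$-Lie superalgebra of dimension $(r|s)$, where $n=r+s(p-1)-1$.
\end{proposition}
\begin{proof}
In the Grassmann envelope, each operator $D(u_1,\dots,u_{n-1})$ is skew with respect to $(\cdot,\cdot)$, because $\Omega$ is alternating. So its supertrace is zero, and it preserves $\Omega$ by Lemma~\ref{omega}~ii). An operator that preserves both forms is a derivation of the bracket.

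Let $v$ be a non-zero homogeneous element of an ideal $I$, and choose a homogeneous basis containing $v$. Let $w$ be a basis vector, with $w\neq v$ if $v$ is even. By Lemma~\ref{omega}~iii), some bracket of $v$ with basis vectors is a non-zero multiple of the vector dual to $w$ with respect to $(\cdot,\cdot)$. If $v$ is odd, this gives $I=U$. If $v$ is even, take $w$ odd. Then $I$ contains a non-zero odd vector, and again $I=U$.
\end{proof}

\section{Further consequences and remarks}\label{sec6}\label{sec5}

\subsection{Graded superalgebras}
Theorem~\ref{odd} also applies to superalgebras that are neither finite-dimensional nor linearly compact.

\begin{corollary}
Let $n\geq3$, and let $p=0$ or $p>n$. Let $V=\bigoplus_{i\geq i_0}V^i$ be a simple $n$-Lie superalgebra with a $\mathbb Z$-grading that is bounded below and has finite-dimensional components. Then $V_\od=0$.
\end{corollary}
\begin{proof}
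Let $\lambda$ be a non-zero functional supported on a single component. It vanishes on every bracket that has an argument of sufficiently high degree, so it has finite rank.
\end{proof}

\subsection{Commutative Leibniz algebras}
Theorem~\ref{commutative} strengthens the solvability theorem of \cite{po03} to local nilpotency, in any dimension, and extends it to characteristic $p>d$. It fails for $p=d$, since $\OO(1;m)'$ with the product $(f_1\cdots f_p)'$ is simple. The smallest example occurs for $p=3$ and $m=1$. It has a basis $a,b$ with
$$[a,a,b]=a,\qquad[a,b,b]=-b,\qquad[a,a,a]=[b,b,b]=0 .$$
Regarded as a purely odd space, it is a simple $3$-Lie superalgebra of dimension $(0|2)$.

\subsection{The transposed Leibniz rule}
Take $X=h\cdot\mathrm{id}$ in \eqref{matrix}, with $h\in\OO$. Since $r-s+1\equiv n \pmod p$, we obtain
$$n\,h\,[f_1,\dots,f_n]=\sum_j[f_1,\dots,hf_j,\dots,f_n]$$
in $\SW(r|s;m)$. For $(r|s)=(1|0)$ this is the transposed Leibniz rule of the model algebra in \cite{fo}. The action of $\OO(1;m)$ by $\frac12$-derivations on the Zassenhaus algebra thus extends, when $p\nmid n$, to an action by $\frac1n$-derivations on the whole family.

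\subsection{Open questions}
Two questions are not settled here. The first is whether Theorem~\ref{odd} holds for an infinite-dimensional simple superalgebra with no non-zero functional of finite rank. Proposition~\ref{nilp} is valid in that generality, but the proof of Proposition~\ref{engel} is not. The second is the classification of the simple finite-dimensional $n$-Lie superalgebras for $3\leq p\leq n$. We do not claim that the examples of Section~\ref{sec4} exhaust them.

\end{document}
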